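\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\overline{\mathbb D}}
\newcommand{\C}{\mathbb C}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Degree-Dependent Sendov Bounds for Higher Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\rho_{n,s}$ be the largest possible distance from a zero of $p$ to the nearest zero of $p^{(s)}$, where $p$ has degree $n$ and all its zeros are in the closed unit disk. Ismoilov, Li, Rakhimov, and Tan proved that $\rho_{n,s}\le 2s/(s+1)$. We improve this to
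\[
 \rho_{n,s}\le 1+\frac{s-1}{s+1+c(n-s-1)}
\]
with an absolute constant $c>0$, and show that the reverse inequality holds with $14$ in place of $c$. We also prove that $\rho_{n,s}=1+(\frac12\log3+o(1))s/n$ when $s\to\infty$ and $s/n\to0$.
\end{abstract}
\maketitle

\section{Introduction and main results}

By the Gauss--Lucas theorem, a disk that contains the zeros of a polynomial also contains the zeros of its derivatives. Problems of Sendov type ask how far the latter can move away from an individual zero of the polynomial.

Let $\DD$ be the open unit disk and let $A(p)$ be the zero set of a polynomial $p$. For nonempty compact sets $E,F\subseteq\C$, put $\rho(E,F):=\max_{x\in E}\min_{y\in F}|x-y|$. For integers $1\le s<n$, define
\[
 \rho_{n,s}:=\max\bigl\{\rho\bigl(A(p),A(p^{(s)})\bigr):\ \deg p=n,\ A(p)\subseteq\D\bigr\}.
\]
The maximum exists by compactness and the continuity of zeros.

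Sendov's conjecture is the assertion $\rho_{n,1}=1$. Bojanov, Rahman, and Szynal showed that $\rho_{n,1}\le2^{1/n}$~\cite{BRS}, Tao settled the conjecture for large $n$~\cite{Tao22}, and Mazur settled it for all $n$~\cite{Mazur,Tao26}. Several refinements for the first derivative have followed: the quadratic Tang--Zhang inequality~\cite{ZhangTZ}, Borcea's $2$-variance conjecture~\cite{BF,ZhangB}, Schmeisser's conjecture~\cite{ZhangS}, and Miller's quadratic refinement~\cite{BM}. For higher derivatives, Ismoilov, Li, Rakhimov, and Tan~\cite{ILRT} confirmed another conjecture of Sendov~\cite{Sendov} by proving
\begin{equation}\label{eq:old}
 \rho_{n,s}\le\frac{2s}{s+1}=1+\frac{s-1}{s+1}.
\end{equation}
This is an equality for $n=s+1$. They also found that $\rho_{4,2}=2/\sqrt3$. To our knowledge, \eqref{eq:old} is the best general bound available. Our first main result determines how the bound depends on the degree, up to one absolute constant.

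\begin{mainthm}\label{thm:main}
There is an absolute constant $c>0$ such that, for all integers $1\le s<n$,
\[
 1+\frac{s-1}{s+1+14(n-s-1)}\le\rho_{n,s}\le1+\frac{s-1}{s+1+c(n-s-1)}.
\]
\end{mainthm}

\begin{remark}
Inequality~\eqref{eq:old} corresponds to $c=0$. The new upper bound is strictly smaller unless $s=1$ or $n=s+1$, where \eqref{eq:old} cannot be improved. Theorem~\ref{thm:main} shows that
\[
 \rho_{n,s}-1\asymp\frac{s-1}{n}\qquad\text{and}\qquad 2-\rho_{n,s}\asymp\frac{n-s}{n}
\]
with absolute implied constants. In particular, $\rho_{n,s}\to1$ whenever $s/n\to0$, while the right-hand side of \eqref{eq:old} is at least $4/3$ for $s\ge2$.

The proof uses compactness and gives no numerical value of $c$. We do not know whether $c=1$ is admissible, that is, whether $\rho_{n,s}\le1+(s-1)/n$ always holds. An explicit bound that loses a logarithm is given in Remark~\ref{rem:explicit}.
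\end{remark}

For $n=s+1$, the only zero of $p^{(s)}$ is the centroid of the zeros of $p$, and the extremal polynomials can be read off~\cite[Remark~1.1]{ILRT}. By Theorem~\ref{thm:main}, there are no others.

\begin{corollary}
Let $2\le s<n$, $\deg p=n$, and $A(p)\subseteq\D$. Then $\rho(A(p),A(p^{(s)}))=2s/(s+1)$ if and only if $p$ is a constant multiple of $(z-a)(z+a)^s$ with $|a|=1$.
\end{corollary}

Our second main result gives the sharp constant when the degree is large compared with the order of the derivative.

\begin{mainthm}\label{thm:asymptotic}
As $s/n\to0$ with $s\ge2$,
\[
 \frac{\log2}{2}-o(1)\le\frac{n(\rho_{n,s}-1)}{s-1}\le\frac{\log3}{2}+o(1).
\]
If in addition $s\to\infty$, then
\[
 \rho_{n,s}=1+\Bigl(\frac{\log3}{2}+o(1)\Bigr)\frac sn.
\]
\end{mainthm}

Since $\frac12\log3=0.549\ldots$, there is an absolute constant $C$ such that $\rho_{n,s}\le1+0.55(s-1)/n$ whenever $n\ge Cs$.

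The lower bounds come from explicit examples. The upper bounds are deduced from three auxiliary theorems.

\begin{theorem}\label{thm:strict}
If $s\ge2$ and $n\ge s+2$, then $\rho_{n,s}<2s/(s+1)$.
\end{theorem}

\begin{theorem}\label{thm:high}
\textup{(i)} There is an absolute constant $c_1>0$ such that $n(2-\rho_{n,s})\ge c_1(n-s)$ for all $1\le s<n$.

\textup{(ii)} For each fixed $r\ge2$, we have $\liminf_{n\to\infty}n(2-\rho_{n,n-r})>2$.
\end{theorem}

\begin{theorem}\label{thm:low}
As $s/n\to0$ with $s\ge2$, we have $(n-s)\log\rho_{n,s}\le(\frac12\log3+o(1))(s-1)$.
\end{theorem}

The proof of Theorem~\ref{thm:strict} starts from the weighted polar and origin identities of~\cite{ILRT}, which extend those of~\cite{Tao26}. For $n-s\le(s+1)^2$ we follow \cite{ILRT} and examine the case of equality. In the remaining range we apply the Grace--Walsh--Szeg\H{o} theorem to the origin integral, as Borrego-Morell does for $s=1$~\cite[Lemma~3]{BM}. This replaces Cases~II--IV of~\cite{ILRT} and the machine computations used there.

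For Theorems~\ref{thm:high}(i) and~\ref{thm:low}, we write $p=P+Q$, where $Q$ is a Taylor polynomial of degree less than $s$ and $P$ is determined by $p^{(s)}$. At a zero $a$ of $p$ we have $|P(a)|=|Q(a)|$. A large zero-free disk for $p^{(s)}$ about $a$ makes $P(a)$ large, whereas $A(p)\subseteq\D$ keeps $Q$ small. When $s/n\to0$, this comparison forces almost all zeros of $p^{(s)}$ to approach the origin, as in one of the cases of Tao's compactness argument for $s=1$~\cite{Tao22}. What remains is a weighted extremal problem for $Q$. We solve it with a measure on the arc $\{z:|z|=1,\ |z-1|\ge1\}$, and the constant $\frac12\log3$ is the value at $1$ of the Green function of the complement of this arc with pole at infinity.

Section~\ref{sec:reduction} contains the examples, derives the main results from the auxiliary theorems, and fixes notation. Theorems~\ref{thm:strict}, \ref{thm:high}, and~\ref{thm:low} are proved in Sections~\ref{sec:strict}, \ref{sec:high}, and~\ref{sec:low}. Sendov's conjecture is used only for the case $s=1$ of Theorem~\ref{thm:main}, and \eqref{eq:old} is not used.

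\section{Reduction to three theorems}\label{sec:reduction}

Throughout the article, $r:=n-s$.

\subsection{A family of examples}

\begin{lemma}\label{lem:example}
Let $0\le\eps<1$ and $a>0$. Suppose that a polynomial $Q$ of degree less than $s$ satisfies $|Q(z)|\le|z+\eps|^n$ for $|z|=1$, and that $|Q(a)|\ge(a+\eps)^n$. Then $\rho_{n,s}\ge a+\eps$.
\end{lemma}
\begin{proof}
By Rouch\'e's theorem and continuity, $(z+\eps)^n-\lambda Q(z)$ has all its zeros in $\D$ whenever $|\lambda|\le1$. For one such $\lambda$ it vanishes at $a$, and its $s$-th derivative vanishes only at $-\eps$.
\end{proof}

In the next two proofs, we write $d:=s-1$, $\theta:=d/n$, and $x:=\Rea z$.

\subsection{Reduction of Theorem~\ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:strict}--\ref{thm:low}}]
Take $\eps:=\theta/4$ and $Q(z):=(1+\eps)^n((1+z)/2)^d$. For $|z|=1$, Bernoulli's inequality gives
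\[
 |Q(z)|^{2/n}\le(1+\eps)^2\Bigl(1-\theta\,\frac{1-x}{2}\Bigr)\le(1+\eps)^2-2\eps(1-x)=|z+\eps|^2.
\]
Lemma~\ref{lem:example} with $a=1$ yields $\rho_{n,s}\ge1+(s-1)/(4n)$. If $r\ge2$ and $6s<7r$, then $4n\le s+1+14(r-1)$, and the lower bound follows. Next, the $s$-th derivative of $(z-1)(z+1)^{n-1}$ is a multiple of $(z+1)^{r-1}(z+1-2r/n)$, so $\rho_{n,s}\ge1+(s-r)/n$. This gives the lower bound when $r=1$ or $6s\ge7r$, because
\[
 (s-r)\bigl(s+1+14(r-1)\bigr)-(s-1)n=2(r-1)(6s-7r).
\]

The upper bound for $s=1$ is Sendov's conjecture~\cite{Mazur,Tao26}. For $r=1$, it holds because every zero is within $2(n-1)/n$ of the centroid. For $s,r\ge2$, the lower bound and Theorem~\ref{thm:strict} allow us to write
\[
 \rho_{n,s}=1+\frac{s-1}{s+1+c_{n,s}(r-1)}\qquad\text{with }c_{n,s}>0.
\]
Suppose that $c_{n,s}\to0$ along a sequence of pairs. Then $n\to\infty$. If $s/n\to0$ along a subsequence, then $n(\rho_{n,s}-1)/(s-1)\to\infty$ along it, contrary to Theorem~\ref{thm:low}. Hence $n/s$ is bounded. Moreover,
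\[
 n(2-\rho_{n,s})\le\frac ns\bigl(2+c_{n,s}(r-1)\bigr).
\]
Along a subsequence, either $r\to\infty$ or $r$ is constant. The right-hand side is $o(r)$ in the first case and tends to $2$ in the second. Both contradict Theorem~\ref{thm:high}. Thus $c:=\inf c_{n,s}$ is positive.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:asymptotic}}

We need two facts about the normalized Hermite polynomials $h_d:=H_d/\sqrt{2^dd!}$. First, $|h_d(y)|\le e^{y^2/2}$ for real $y$~\cite{Indritz}. Second, by the Plancherel--Rotach formula~\cite[Theorem~8.22.9]{Szego},
\begin{equation}\label{eq:PR}
 \frac1d\log h_d\bigl(\sqrt{2d+1}\cosh\phi\bigr)\longrightarrow\cosh^2\phi+\phi-\sinh\phi\cosh\phi\qquad(d\to\infty),
\end{equation}
locally uniformly for $\phi>0$. The use of these polynomials was suggested by the equilibrium measure of the Gross--Witten model~\cite{GW}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:asymptotic} from Theorem~\ref{thm:low}}]
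The upper bound is immediate from Theorem~\ref{thm:low}. For the lower bounds, suppose that we have numbers $\eps\ge0$ tending to $0$ and polynomials $Q$ of degree $d$ such that $|Q(z)|\le|z+\eps|^n$ for $|z|=1$, and such that $\frac1d\log|Q(a)|\to\kappa_0$ whenever $a$ is real and $a\to1$. For $\kappa<\kappa_0$, Lemma~\ref{lem:example} with $a:=e^{\kappa\theta}-\eps$ then gives $\rho_{n,s}\ge e^{\kappa\theta}\ge1+\kappa\theta$ eventually.

The choice $\eps:=\theta/2$, $Q(z):=((1+z)/\sqrt2)^d$ is admissible, since $(1+x)^\theta\le1+\theta x\le|z+\eps|^2$ on the unit circle. It has $\kappa_0=\frac12\log2$.

If $s\to\infty$, take instead $\eps:=2\theta/3$ and
\[
 Q(z):=e^{-2d/3-n\eps^2}\,z^{d/2}\,h_d\Bigl(\sqrt{2d/3}\,\bigl(z^{1/2}+z^{-1/2}\bigr)\Bigr).
\]
This is a polynomial of degree $d$ by the parity of $h_d$. For $|z|=1$, the argument $y$ of $h_d$ is real and $y^2/2=2d(1+x)/3$. Hence, once $\eps\le1/2$,
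\[
 |Q(z)|\le e^{n\eps x-n\eps^2}\le(1+\eps x)^n\le|z+\eps|^n.
\]
When $a\to1$, formula~\eqref{eq:PR} applies with $\cosh\phi\to2/\sqrt3$, that is, $\phi\to\frac12\log3$. Since $n\eps^2=o(d)$, we obtain $\kappa_0=-\frac23+\frac43+\frac12\log3-\frac23=\frac12\log3$.
\end{proof}

\subsection{Notation and basic identities}

Let $p$ be monic of degree $n$, with zeros $z_1=a,z_2,\dots,z_n\in\D$. After a rotation, $a\in[0,1]$. Let $p_j$ be the monic multiple of $p^{(j)}$, and write
\[
 G(z):=p_s(z)=\prod_{j=1}^r(z-\zeta_j),\qquad R:=\min_{j}|a-\zeta_j|.
\]
The auxiliary theorems are upper bounds for $R$, and we may assume that $R>1$. Put $q_j:=1/(a-\zeta_j)$, so that $|q_j|\le1/R<1$. The points $\zeta_j$ lie in
\[
 L(a,R):=\{\zeta\in\D:|a-\zeta|\ge R\}.
\]
In particular, $a\ge R-1>0$. Since $2a\Rea\zeta=a^2+|\zeta|^2-|a-\zeta|^2$, we have
\begin{equation}\label{eq:lune}
 \Rea\zeta\le a/2\quad\text{and}\quad|1-\zeta|\ge|a-\zeta|\ge R\qquad\text{for }\zeta\in L(a,R).
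\end{equation}

For $b\in\C$, let $Q_b$ be the Taylor polynomial of $p$ of order $s-1$ at $b$. Then
\begin{equation}\label{eq:taylor}
 p=P_b+Q_b,\qquad P_b(z):=s\binom ns\int_b^z(z-y)^{s-1}G(y)\dd y,\qquad P_b(a)=-Q_b(a).
\end{equation}

We use the Grace--Walsh--Szeg\H{o} theorem in the following form~\cite[Chapter~3]{RS}. If $\Phi$ is a symmetric polynomial that is affine in each variable, and $u_1,\dots,u_r$ lie in a closed disk, then $\Phi(u_1,\dots,u_r)=\Phi(u,\dots,u)$ for some $u$ in that disk. We abbreviate the arithmetic--geometric mean inequality as AM--GM.

\section{Proof of Theorem~\ref{thm:strict}}\label{sec:strict}

\subsection{An inequality at the origin}

As in~\cite{ILRT}, let $f:=p/(z-a)$ and let $g$ be the monic multiple of $f^{(s-1)}$. The zeros $\eta_1,\dots,\eta_r$ of $g$ lie in $\D$, and $nG=(z-a)g'+sg$. Integration of $((z-a)^sg)'=n(z-a)^{s-1}G$ gives
\begin{equation}\label{eq:g}
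 g(z)=nG(a)\int_0^1t^{s-1}\prod_{j=1}^r\bigl(1+t(z-a)q_j\bigr)\dd t.
\end{equation}
Let $1/R\le k<1$. The numbers $u_j:=1-aq_j=-\zeta_jq_j$ satisfy
\begin{equation}\label{eq:lens}
 |u_j|\le k\qquad\text{and}\qquad|1-u_j|\le k.
\end{equation}
Define $T(u):=s\binom ns\int_0^uy^r(1-y)^{s-1}\dd y$.

\begin{lemma}\label{lem:origin}
Every closed disk containing $u_1,\dots,u_r$ has a boundary point $u$ such that
\begin{equation}\label{eq:origin}
 1\le|T(u)|+\binom{n-1}{s-1}\frac{k^r}{2-k}\,|1+u|\,|1-u|^s.
\end{equation}
In particular,
\begin{equation}\label{eq:explicit}
 1\le\frac{1+2k}{2-k}\binom n{s-1}(1+k)^{s-1}k^r.
\end{equation}
\end{lemma}
\begin{proof}
Consider the symmetric multiaffine polynomials
\[
 S(v_1,\dots,v_r):=s\binom ns\int_0^1t^{s-1}\prod_{j=1}^r(1-t+tv_j)\dd t,\qquad
 U(v_1,\dots,v_r):=1+\frac1r\sum_{j=1}^rv_j.
\]
At $(u_1,\dots,u_r)$, we have $S=\binom{n-1}{s-1}g(0)/G(a)$ by~\eqref{eq:g} and $\Rea U\ge2-k$ by~\eqref{eq:lens}. Since $|g(0)|\le1$, the value $\lambda$ of $S/U$ at this point satisfies $|\lambda|\le\binom{n-1}{s-1}k^r/(2-k)$. On the diagonal,
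\[
 (1-u)^sS(u,\dots,u)=s\binom ns\int_0^{1-u}y^{s-1}(1-y)^r\dd y=1-T(u).
\]
The Grace--Walsh--Szeg\H{o} theorem for $S-\lambda U$ gives a point $u$ of the disk with $1-T(u)=\lambda(1+u)(1-u)^s$, and \eqref{eq:origin} holds there. The right-hand side of \eqref{eq:origin} is subharmonic, so the inequality also holds at a boundary point.

For $|u|\le k$, we have $|T(u)|\le\binom n{s-1}k^{r+1}(1+k)^{s-1}$ and $|1+u||1-u|^s\le(1+k^2)(1+k)^{s-1}$. This proves~\eqref{eq:explicit}.
\end{proof}

\begin{remark}\label{rem:explicit}
Taking $k=1/R$ in~\eqref{eq:explicit} gives $\rho_{n,s}^{\,n-s}\le3\cdot2^{s-1}\binom n{s-1}$ for all $1\le s<n$. For example, $\rho_{n,2}\le(6n)^{1/(n-2)}$.
\end{remark}

\subsection{Three cases}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $s,r\ge2$ and $k:=(s+1)/(2s)$, and suppose that $R\ge1/k$.

\smallskip\noindent\textbf{Case I: $r\le(s+1)^2$.}
For $a<1$ we repeat the argument of \cite[Proposition~3.7]{ILRT}. Since $|a-\eta_j|\le|1-a\eta_j|$, we have $|g(a)|\le a^r|g(1/a)|$, and \eqref{eq:g} gives
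\begin{equation}\label{eq:polar}
 1\le s\int_0^1t^{s-1}\bigl(a+k(1-a^2)t\bigr)^r\dd t.
\end{equation}
By \cite[Lemma~3.6]{ILRT}, for real $\ell\ge3$ and $\alpha\ge\beta\ge0$,
\[
 \Bigl(s\int_0^1t^{s-1}\bigl(\alpha+\beta(2kt-1)\bigr)^\ell\dd t\Bigr)^{2/\ell}\le\alpha^2+\frac{\ell-1}{s(s+2)}\beta^2.
\]
For $\ell=(s+1)^2$, $\beta=(1-a^2)/2$, and $\alpha=a+\beta$, the right-hand side equals $1-(1-a)^3(1+a)/2<1$. As $r\le\ell$, H\"older's inequality contradicts~\eqref{eq:polar}.

Now let $a=1$. Then $sg(1)=nG(1)\ne0$ and $(s+1)g'(1)=nG'(1)$, so
\[
 \sum_{j=1}^rq_j=2k\sum_{j=1}^r\frac1{1-\eta_j}.
\]
Here $|q_j|\le k$, while $\Rea(1-\eta_j)^{-1}\ge1/2$ with equality only if $|\eta_j|=1$. Hence $q_j=k$ and $|\eta_j|=1$ for every $j$. In particular, $G$ vanishes only at $1-1/k\in\DD$. By the Gauss--Lucas theorem, a zero of $g$ of multiplicity $\ell$ on the unit circle is a zero of each of $f,f',\dots,f^{(s-2)}$, and hence a zero of $f$ of multiplicity $\ell+s-1$. Since $\deg f=r+s-1$ and $s\ge2$, it follows that $g=(z-\eta_1)^r$. Then $G(\eta_1)=0$ because $r\ge2$, a contradiction.

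\smallskip\noindent\textbf{Case II: $s\ge3$ and $r>(s+1)^2$.}
Here $k\le2/3$, so $(1+2k)/(2-k)\le7/4$. Replacing $r$ by $r+1$ multiplies the right-hand side of~\eqref{eq:explicit} by $k(r+s+1)/(r+2)<1$. For $s=3$, that side is therefore at most
\[
 \frac74\cdot190\cdot\frac{25}9\Bigl(\frac23\Bigr)^{17}<0.94.
\]
For $s\ge4$, we have $k\le5/8$, $r\ge(s+1)^2+1\ge9s-10$, and $\binom n{s-1}\le9^{s-1}(10/9)^n$. The right-hand side of~\eqref{eq:explicit} is then at most $2(65/4)^{s-1}(25/36)^{9s-10}$. This is less than $0.66$ for $s=4$, and it decreases with $s$ because $(65/4)(25/36)^9<0.62$. Thus \eqref{eq:explicit} fails.

\smallskip\noindent\textbf{Case III: $s=2$ and $r\ge10$.}
Here $k=3/4$, and by~\eqref{eq:lens} all $u_j$ lie in the disk $3|u|^2+|1-u|^2\le9/4$. On its boundary, put $x:=|u|^2\le3/4$. Then $|1-u|^2=9/4-3x$ and $|1+u|^2=5x-1/4$. Since $T(u)=u^{n-1}(n-(n-1)u)$,
\[
 |T(u)|^2=x^{n-1}\bigl(1+(n-1)(1-x)+n(n-1)|1-u|^2\bigr).
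\]
Replacing $n$ by $n+1$ multiplies this by at most $\frac34\cdot\frac{13}{11}<1$. Also $\frac45(r+1)(3/4)^r<\frac12$ for $r\ge10$. Thus \eqref{eq:origin} implies $1\le F_1(x)+F_2(x)$, where
\[
 F_1(x):=\sqrt{x^{11}(309-407x)},\qquad F_2(x):=\tfrac12\bigl(\tfrac94-3x\bigr)\sqrt{5x-\tfrac14}.
\]
Each of these functions increases to a single maximum and then decreases. The maxima are at $103/148$ and $17/60$, respectively. Evaluation at these points and at $0.5$, $0.58$, and $0.63$ gives the following upper bounds.
\begin{center}
\begin{tabular}{ccccc}
\toprule
&$x\le0.5$&$0.5\le x\le0.58$&$0.58\le x\le0.63$&$x\ge0.63$\\
\midrule
$F_1$&$0.227$&$0.427$&$0.572$&$0.692$\\
$F_2$&$0.757$&$0.563$&$0.416$&$0.307$\\
\bottomrule
\end{tabular}
\end{center}
Every column has sum less than $1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

Let $m$ be the centroid of the zeros of $p$, which is also the centroid of the zeros of $G$. Put
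\[
 \tau:=\frac rn,\qquad\delta:=2-R,\qquad\sigma^2:=\frac1n\sum_{j=1}^n|z_j-m|^2\le1-|m|^2.
\]
By~\eqref{eq:lune}, $4-4\delta\le|1-\zeta_j|^2\le2-2\Rea\zeta_j$. Hence $1+\Rea\zeta_j\le2\delta$ and $1+\Rea m\le2\delta$. For $z\in\D$, both $1-|z|^2$ and $|1+z|^2$ are at most $2(1+\Rea z)$. Therefore
\begin{equation}\label{eq:cluster}
 \sigma^2\le4\delta,\qquad1-|\zeta_j|^2\le4\delta,\qquad|\zeta_j-m|\le4\sqrt\delta.
\end{equation}

\subsection{Concentration of the zeros}

The next lemma is a variant of Ravichandran's quantitative Gauss--Lucas theorem~\cite{Rav}, and its proof follows his. It combines the barrier method of~\cite{BSS} with the following theorem of Pereira~\cite{Pereira} and Malamud~\cite{Malamud}. Let $x_j$ be the real parts of the zeros of a polynomial $f$, and let $f_0(x):=\prod_j(x-x_j)$. If $\varphi$ is convex on $[\min x_j,\max x_j]$, then
\begin{equation}\label{eq:PM}
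 \sum_{f'(w)=0}\varphi(\Rea w)\le\sum_{f_0'(\lambda)=0}\varphi(\lambda),
\end{equation}
where zeros are counted with multiplicity.

\begin{lemma}\label{lem:barrier}
For every $j$, we have $|\zeta_j-(1-\tau)m|\le\tau+2\sigma\sqrt\tau$.
\end{lemma}
\begin{proof}
Let $f$ and $f_0$ be as above, of degree at least $2$. Suppose that all $x_j>0$ and that $\sum_j1/x_j\le1/\alpha$ for some $\alpha>0$. Then $\alpha<\min x_j$. The function $D(x):=-f_0(x)/f_0'(x)=1/\sum_j(x_j-x)^{-1}$ is concave for $x<\min x_j$, by the concavity of the harmonic mean. Hence $\alpha\le D(0)\le D(\alpha)-\alpha D'(\alpha)$. The zeros of $f'$ have real part greater than $\alpha$, and \eqref{eq:PM} gives
\[
 \sum_{f'(w)=0}\frac1{\Rea w-\alpha}\le-\frac{f_0''(\alpha)}{f_0'(\alpha)}=\frac{1+D'(\alpha)}{D(\alpha)}\le\frac1\alpha.
\]
So $f'(z+\alpha)$ satisfies the same two inequalities as $f$. If $\deg f=n$, induction shows that all zeros of $f^{(s)}$ have real part greater than $s\alpha$.

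Apply this to the polynomial with zeros $1+\beta-\omega z_j$, where $\beta>0$ and $|\omega|=1$, taking $\alpha:=1/\sum_jx_j^{-1}$. Here $x_j\ge\beta$, the mean of the $x_j$ is $X:=1+\beta-\Rea(\omega m)$, and their variance is at most $\sigma^2$. Therefore
\[
 \frac1{n\alpha}=\frac1X+\frac1n\sum_{j=1}^n\frac{(x_j-X)^2}{X^2x_j}\le\frac1X\Bigl(1+\frac{\sigma^2}{\beta X}\Bigr),
\]
and $n\alpha\ge X-\sigma^2/\beta$. The inequality $1+\beta-\Rea(\omega\zeta_j)>(1-\tau)n\alpha$ now yields
\[
 \Rea\bigl(\omega(\zeta_j-(1-\tau)m)\bigr)\le\tau+\tau\beta+\sigma^2/\beta.
\]
It remains to optimize in $\omega$ and $\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

\begin{proof}
(i) Suppose that $\delta/\tau\to0$ along a sequence of polynomials. We claim that $\max_j|\zeta_j-m|=o(\tau)$. For $\tau\ge1/2$ this follows from~\eqref{eq:cluster}. For $\tau<1/2$, write $\zeta_j=(1-\tau)m+\tau w_j$. Then $|w_j|\le1+4\sqrt{\delta/\tau}$ by Lemma~\ref{lem:barrier} and~\eqref{eq:cluster}, and
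\[
 \tau(1-\tau)|w_j-m|^2=(1-\tau)|m|^2+\tau|w_j|^2-|\zeta_j|^2\le\tau(|w_j|^2-1)+4\delta\le o(\tau).
\]
Since $\zeta_j-m=\tau(w_j-m)$, the claim follows.

With $a$ and $m$ held fixed, the integral defining $P_m(a)$ in~\eqref{eq:taylor} is symmetric and multiaffine in the $\zeta_j$. By the Grace--Walsh--Szeg\H{o} theorem, it equals the corresponding Taylor remainder of $(z-\zeta)^n$ for some $\zeta$ with $|\zeta-m|=o(\tau)$. Define $e_j$ and $\tilde e_j$ by
\[
 \sum_{j=0}^ne_jy^j:=\prod_{j=1}^n\bigl(1+(m-z_j)y\bigr),\qquad\sum_{j=0}^n\tilde e_jy^j:=\bigl(1+(m-\zeta)y\bigr)^n.
\]
Then $P_m(a)=\sum_{j\le r}\tilde e_j(a-m)^{n-j}$ and $Q_m(a)=\sum_{j>r}e_j(a-m)^{n-j}$. Their sum is zero, so
\begin{equation}\label{eq:tails}
 \Bigl(1+\frac{m-\zeta}{a-m}\Bigr)^n=\sum_{j>r}\frac{\tilde e_j-e_j}{(a-m)^j}.
\end{equation}
Here $|a-m|\ge2-3\delta\ge1$ eventually. On $|y|=4$, the first generating polynomial has modulus at most $(1+16\sigma^2)^{n/2}$ by AM--GM, and the second has modulus at most $e^{4n|m-\zeta|}$. Both bounds are $e^{o(r)}$, so $|e_j|,|\tilde e_j|\le4^{-j}e^{o(r)}$. Thus the right-hand side of~\eqref{eq:tails} has modulus at most $4^{-r}e^{o(r)}$, while the left-hand side has modulus $e^{o(r)}$. This is a contradiction.

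(ii) Fix $r\ge2$ and suppose that $n\delta\le2+o(1)$ along a sequence with $n\to\infty$. By Lemma~\ref{lem:barrier} and~\eqref{eq:cluster}, $\zeta_j-m=O(1/n)$. We now give up the normalization $a\in[0,1]$ and rotate so that $a-m>0$. Then
\[
 2-\delta\le|a-\zeta_j|=(a-m)-\Rea(\zeta_j-m)+O(n^{-2}).
\]
Moreover, $n(2-(a-m))=2+Z$, where
\[
 Z:=(n-1)(1-\Rea a)+\sum_{j=2}^n(1+\Rea z_j)\ge0.
\]
Hence $n\Rea(\zeta_j-m)\le-Z+o(1)$ for every $j$. The left-hand sides sum to zero, so $Z\to0$ and $n\Rea(\zeta_j-m)\to0$. Consequently $a\to1$ and $\sum_{j\ge2}|1+z_j|^2\le2Z\to0$. The Cauchy--Schwarz inequality gives $n|1+m|\le2+\sqrt{2nZ}$, and so
\[
 \sum_{j=1}^n(z_j-m)^2=\sum_{j=1}^n(1+z_j)^2-n(1+m)^2\longrightarrow4.
\]
Comparing the three leading coefficients of $p(m+z)$ and $G(m+z)$, we obtain
\[
 n(n-1)\sum_{j=1}^r(\zeta_j-m)^2=r(r-1)\sum_{j=1}^n(z_j-m)^2\longrightarrow4r(r-1)>0.
\]
But the real part of the left-hand side is at most $\sum_j(n\Rea(\zeta_j-m))^2$, which tends to zero. This contradiction completes the proof.
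\end{proof}

\section{Proof of Theorem~\ref{thm:low}}\label{sec:low}

Consider a sequence of polynomials with $s\ge2$, $s/n\to0$, and $R>1$. We suppress its index. The symbol $o(s)$ denotes $s$ times a quantity tending to zero, also when $s$ is bounded. It suffices to prove $r\log R\le(\frac12\log3+o(1))(s-1)$ along a subsequence. We may therefore assume that $a\to a_0$ and that the normalized counting measures of the $\zeta_j$ converge weakly to a probability measure $\mu$. By~\eqref{eq:lune},
\begin{equation}\label{eq:support}
 \operatorname{supp}\mu\subseteq\{\zeta\in\D:|a_0-\zeta|\ge1,\ \Rea\zeta\le a_0/2\}.
\end{equation}
Put
\[
 \xi:=\int\frac{\mathrm d\mu(\zeta)}{a_0-\zeta},\qquad
 V_0:=\int\log|a_0-\zeta|\dd\mu(\zeta),\qquad
 V(z):=\int\log|1-\bar\zeta z|\dd\mu(\zeta).
\]
Then $\frac1r\sum_jq_j\to\xi$, $|\xi|\le1$, and $\frac1r\log|G(a)|\to V_0\ge0$. The function $V$ is harmonic in $\DD$, and $V(0)=0$.

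\subsection{Reflected polynomials and saddle points}

For a monic polynomial $f$ with zeros $w\in\D$, let $f^*(z):=\prod_w(1-\bar wz)$. The identity
\begin{equation}\label{eq:blaschke}
 |1-\bar wz|^2=|z-w|^2+(1-|z|^2)(1-|w|^2)
\end{equation}
shows that $|f|\le|f^*|$ on $\D$. Evaluating $p_j'/p_j$ at $1/\bar z$ gives, for $z\in\DD$ and $0\le j<s$,
\begin{equation}\label{eq:ratio}
 \frac{p_{j+1}^*(z)}{p_j^*(z)}=\frac1{n-j}\sum_{p_j(w)=0}\frac1{1-\bar wz}=1-\frac{z\,(p_j^*)'(z)}{(n-j)\,p_j^*(z)}.
\end{equation}
This ratio has real part at least $1/2$ and modulus at most $1/(1-|z|)$. Since $p_s=G$ and $s=o(r)$, it follows that
\begin{equation}\label{eq:V}
 \frac1r\log|p_j^*|\longrightarrow V\quad\text{locally uniformly in $\DD$, uniformly in }0\le j\le s.
\end{equation}

For $s=1$, the argument of the next lemma appears in \cite[Proposition~4]{BM}.

\begin{lemma}\label{lem:xi}
We have $\xi\ne0$.
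\end{lemma}
\begin{proof}
Suppose that $\xi=0$. On the support of $\mu$ we have $\Rea(a_0-\zeta)\ge a_0/2$. Hence $a_0=0$, and by~\eqref{eq:support}, $\mu$ has mass $1/2$ at each of $\pm i$. Thus $V(z)=\frac12\log|1+z^2|$. Since $|\zeta_j|\ge1-a$, we have $|G(0)|=e^{o(r)}$, and
\[
 \varphi(z):=\frac1r\sum_{j=1}^r\log(1-z/\zeta_j)\longrightarrow\frac12\log(1+z^2)
\]
locally uniformly in $\DD$. By Hurwitz's theorem, there are points $w\to0$ with $\varphi'(w)=0$. Uniformly for $-1/2\le y\le1/2$,
\[
 \frac{\varphi(w+iy)-\varphi(w)}{y^2}\longrightarrow\frac{\log(1-y^2)}{2y^2}\le-\frac12.
\]
Rescaling $y$ by $\sqrt r$ and using dominated convergence, we get
\[
 p_{s-1}(w+i/2)-p_{s-1}(w-i/2)=i(r+1)\int_{-1/2}^{1/2}G(w+iy)\dd y=(1+o(1))\,i\sqrt{2\pi r}\,G(w).
\]
The right-hand side has modulus $e^{o(r)}$. By $|p_{s-1}|\le|p_{s-1}^*|$ and~\eqref{eq:V}, the left-hand side has modulus at most $(3/4)^{r/2}e^{o(r)}$, a contradiction.
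\end{proof}

\begin{lemma}\label{lem:saddle}
There are points $b\to a_0-\bar\xi/12$ such that $|Q_b(a)|=|\xi|^{-s}e^{o(s)}|G(a)|$.
\end{lemma}
\begin{proof}
For $|v|<1$, write $G(a-v)=G(a)e^{-r\psi(v)}$ with $\psi(v):=-\frac1r\sum_j\log(1-vq_j)$. The functions $\psi$ converge locally uniformly, $\psi'(0)\to\xi\ne0$, and $|\psi''(v)|\le4$ for $|v|\le1/2$. By Hurwitz's theorem, there are points $v_*\to0$ with $v_*\psi'(v_*)=s/r$. They satisfy
\begin{equation}\label{eq:vstar}
 v_*=(1+o(1))\frac s{r\xi},\qquad r\psi(v_*)=(1+o(1))s.
\end{equation}
Put $Y:=r|\xi|^2/(12s)$ and $b:=a-v_*Y$. Then $Y\to\infty$ and $v_*Y\to\bar\xi/12$. Define
\[
 \Lambda(y):=y-1-\log y,\qquad E(y):=s(y-1)-r\bigl(\psi(v_*y)-\psi(v_*)\bigr).
\]
Parametrizing the path in~\eqref{eq:taylor} as $a-v_*y$, we obtain
\begin{equation}\label{eq:Pb}
 P_b(a)=s\binom nsv_*^s\,G(a)\,e^{-r\psi(v_*)}\int_0^Ye^{-s\Lambda(y)+E(y)}\,\frac{\mathrm dy}y.
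\end{equation}
We have $E(1)=E'(1)=0$ and $\Lambda(y)\ge(y-1)^2/(2\max\{1,y\})$. Hence, eventually, for $0<y\le Y$,
\[
 |E(y)|\le2r|v_*|^2(y-1)^2\le\frac{s(y-1)^2}{4Y}\le\frac{\max\{1,y\}}{2Y}\,s\Lambda(y)\le\frac{s\Lambda(y)}2.
\]
Since $\max\{1,y\}\le2+2\Lambda(y)$, this gives $|e^E-1|\le|E|e^{|E|}\le CY^{-1}e^{3s\Lambda/4}$ with an absolute constant $C$. By Stirling's formula,
\[
 K(x):=\int_0^\infty e^{-x\Lambda(y)}\,\frac{\mathrm dy}y=\Gamma(x)e^xx^{-x}\asymp x^{-1/2}\qquad(x\ge1/2).
\]
The integral in~\eqref{eq:Pb} therefore differs from $K(s)$ by at most
\[
 CY^{-1}K(s/4)+e^{-s\Lambda(Y)/2}K(s/2)=o(K(s)).
\]
Finally, $s\binom nsK(s)=\frac{n!}{r!}(e/s)^s=(er/s)^se^{o(s)}$. The lemma now follows from \eqref{eq:vstar}, \eqref{eq:Pb}, and $Q_b(a)=-P_b(a)$.
\end{proof}

\subsection{The limiting configuration}

Fix the points $b$ of Lemma~\ref{lem:saddle}. The point $w_0$ in the next proof is a limiting form of the comparison point that Zhang uses, together with reflected polynomials, for $s=1$~\cite[Section~3]{ZhangS}.

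\begin{lemma}\label{lem:limit}
We have $a\to1$ and $R\to1$. Moreover, $|Q_b(a)|=e^{o(s)}|G(a)|$, and $|Q_b|\le e^{o(s)}|G^*|$ uniformly on compact subsets of $\DD$.
\end{lemma}
\begin{proof}
Let $w_0:=a_0-\bar\xi$ and $\Delta:=\{z:|z-w_0|<|\xi|\}$. Since $|q_j|\le1$, we have, locally uniformly in $z$,
\begin{gather*}
 \frac1r\sum_{j=1}^r|q_j|^2|z-\zeta_j|^2=\frac1r\sum_{j=1}^r|1+(z-a)q_j|^2\le1+|z-w_0|^2-|\xi|^2+o(1),\\
 0\le\frac1r\sum_{j=1}^r|q_j|^2(1-|\zeta_j|^2)=\frac1r\sum_{j=1}^r\bigl((1-a^2)|q_j|^2+2a\Rea q_j-1\bigr)\le|\xi|^2-|w_0|^2+o(1).
\end{gather*}
In particular, $|w_0|\le|\xi|\le1$. By AM--GM and~\eqref{eq:blaschke},
\begin{align}
 |G(z)/G(a)|^{2/r}&\le1+|z-w_0|^2-|\xi|^2+o(1),\label{eq:valley}\\
 e^{2(V(z)-V_0)}&\le1+|z-w_0|^2-|w_0|^2\qquad(z\in\DD).\label{eq:reflected}
\end{align}
The disk $\Delta$ contains $\lim b$, and $s\binom ns2^s=e^{o(r)}$. Integrate along segments in~\eqref{eq:taylor} and use~\eqref{eq:valley}. For each compact set $F\subseteq\Delta$, we find $\eps>0$ such that eventually
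\begin{equation}\label{eq:Psmall}
 \max_F|P_b|\le e^{-\eps r}|G(a)|.
\end{equation}

We claim that $V\ge V_0$ on $\Delta\cap\DD$. Otherwise, by \eqref{eq:V} and~\eqref{eq:Psmall}, there are a fixed small disk and a number $\eps>0$ such that eventually
\[
 |Q_b|\le|p^*|+|P_b|\le e^{-\eps r}|G(a)|
\]
on that disk. Since $\deg Q_b<s$, Cauchy's estimates give $|Q_b(a)|\le C^se^{-\eps r}|G(a)|$ with $C$ fixed. This contradicts Lemma~\ref{lem:saddle} and proves the claim.

If $w_0\ne0$, then $w_0/2\in\Delta\cap\DD$ and $V(w_0/2)<V_0$ by~\eqref{eq:reflected}. Hence $w_0=0$, so $a_0=\xi>0$ and $V\ge V_0\ge0=V(0)$ near the origin. By the minimum principle, $V\equiv0$ and $V_0=0$. Thus $\int\zeta^j\dd\mu=0$ for all $j\ge1$, and
\[
 z\int\frac{\mathrm d\mu(\zeta)}{z-\zeta}=1\qquad(|z|>1).
\]
By~\eqref{eq:support}, this identity extends to the connected open set $\{|z|>1\}\cup\{|z-a_0|<1\}$. At $z=a_0$ it gives $a_0\xi=1$, so $a_0=\xi=1$. As $|1/(1-\zeta)|\le1$ on the support of $\mu$, the equality $\xi=1$ forces $\mu$ to be the unit mass at $0$. Hence $R\to1$. The assertion on $Q_b(a)$ is Lemma~\ref{lem:saddle} with $\xi=1$.

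Now $\Delta=\DD$. On compact subsets of $\DD$, we have $|p^*|=e^{o(r)}$ by~\eqref{eq:V}, and $|G(a)|=e^{o(r)}$. So \eqref{eq:Psmall} gives $|Q_b|\le|p^*|+|P_b|\le(1+o(1))|p^*|$ there. The harmonic functions in~\eqref{eq:V} tend to zero, and hence so do their gradients. By~\eqref{eq:ratio}, $p_{j+1}^*/p_j^*\to1$ locally uniformly in $\DD$ and uniformly in $j<s$. Therefore $|p^*|=e^{o(s)}|G^*|$ on compact subsets, which completes the proof.
\end{proof}

\subsection{An extremal measure}

\begin{lemma}\label{lem:measure}
Let $\gamma>\frac12\log3$. There are $\delta>0$ and a probability measure $\nu$ with compact support in $\DD$ such that, whenever $1-\delta\le a\le1<R\le1+\delta$,
\begin{align}
 \log|a-w|&\le\gamma+\int\log|z-w|\dd\nu(z)&&\text{for all }w\in\C,\label{eq:nu1}\\
 \int\log|1-\bar\zeta z|\dd\nu(z)&\le\log|a-\zeta|-\log R&&\text{for all }\zeta\in L(a,R).\label{eq:nu2}
\end{align}
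\end{lemma}
\begin{proof}
Let $J:=\{e^{it}:\pi/3\le t\le5\pi/3\}$. The map $W:=(1+w)/(1-w)$ takes $J$ onto the segment $[-i\sqrt3,i\sqrt3]$. Hence the equation
\[
 W=\frac{\sqrt3}2\Bigl(\chi-\frac1\chi\Bigr)
\]
defines a conformal map $\chi=\chi(w)$ from the complement of $J$ in the sphere onto $\{|\chi|>1\}\cup\{\infty\}$, with $\chi(1)=\infty$ and $\chi(\infty)=-\sqrt3$. Set $|\chi|:=1$ on $J$ and
\[
 u(w):=\log|(1-w)\chi(w)|-\tfrac12\log3.
\]
This function is continuous and subharmonic on $\C$, harmonic off $J$, and equal to $\log|w|+o(1)$ at infinity. Hence $u(w)=\int\log|z-w|\dd\nu_0(z)$ for a probability measure $\nu_0$ on $J$. With $L:=L(1,1)$, we have
\begin{align}
 |1-w|&\le\sqrt3\,e^{u(w)}&&(w\in\C),\label{eq:u1}\\
 u(w)&=\tfrac14\Rea(w^2)+O(|w|^3)&&(w\to0),\label{eq:u2}\\
 u(w)&<\log|1-w|&&(w\in L\setminus\{0\}).\label{eq:u3}
\end{align}
Indeed, \eqref{eq:u1} says that $|\chi|\ge1$. Near the origin, $e^{u(w)}=\frac13|1+w+2\sqrt{1-w+w^2}|$, which gives~\eqref{eq:u2}. Inequality~\eqref{eq:u3} says that $|\chi|<\sqrt3$, or equivalently that $(\Rea W)^2+\frac14(\operatorname{Im}W)^2<1$. Write $1/(1-w)=X+iY$, so that $W=2X-1+2iY$. On $L\setminus\{0\}$ we have $1/2\le X<1$ and $Y^2\le1-X^2$. Hence $(2X-1)^2+Y^2\le1-(3X-1)(1-X)<1$, as required.

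For small $\eps>0$, let $\nu$ be the image of $\nu_0$ under $z\mapsto(1-2\eps)z-\eps$. It is supported in $\{|z|\le1-\eps\}$. Take $\delta:=\eps/2$. If $a'$ and $w'$ are the preimages of $a$ and $w$ under this map, then by~\eqref{eq:u1},
\[
 \log|a-w|-\int\log|z-w|\dd\nu(z)=\log|a'-w'|-u(w')\le\log\Bigl(\sqrt3+|a'-1|\sup_\C e^{-u}\Bigr).
\]
Since $u$ is bounded below and $a'-1=O(\eps)$, \eqref{eq:nu1} holds for small $\eps$.

The left-hand side of~\eqref{eq:nu2} equals
\[
 h(\zeta):=\log|1+\eps\zeta|+u\Bigl(\frac{(1-2\eps)\zeta}{1+\eps\zeta}\Bigr).
\]
With $x:=\Rea\zeta$, \eqref{eq:u2} gives $h(\zeta)=\eps x+\frac12x^2-\frac14|\zeta|^2+O((\eps+|\zeta|)|\zeta|^2)$. Thus there is an absolute constant $\eta\in(0,1/10)$ such that
\[
 h(\zeta)\le x(\eps+x/2)-|\zeta|^2/8\qquad\text{for }\eps\le\eta,\ |\zeta|\le\eta.
\]
The right-hand side is nonpositive both for $-\eps\le x\le0$ and for $0\le x\le|\zeta|^2/2$. Every $\zeta\in L$ satisfies $x\le|\zeta|^2/2$, so
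\begin{equation}\label{eq:hneg}
 h(\zeta)\le0\qquad\text{for }\zeta\in L\text{ with }|\zeta|\le\eta\text{ and }\Rea\zeta\ge-\eps.
\end{equation}

As $\eps\to0$, the two sides of~\eqref{eq:nu2} converge to the two sides of~\eqref{eq:u3}, uniformly on the compact set $L':=\{\zeta\in L:|\zeta|\ge\eta\}$ and uniformly in the admissible $a$ and $R$. So \eqref{eq:nu2} holds on $L'$ for small $\eps$. By~\eqref{eq:lune}, $L(a,R)\subseteq L$. A boundary point $\zeta$ of $L(a,R)$ outside $L'$ satisfies $|a-\zeta|=R$, and hence $\Rea\zeta\ge a-R\ge-\eps$. At such a point, \eqref{eq:nu2} follows from~\eqref{eq:hneg}. Thus \eqref{eq:nu2} holds on the whole boundary of $L(a,R)$. Both sides are continuous on $L(a,R)$ and harmonic in its interior, so the maximum principle finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\begin{proof}
Fix $\gamma>\frac12\log3$ and take $\nu$ from Lemma~\ref{lem:measure}. By Lemma~\ref{lem:limit}, inequalities \eqref{eq:nu1} and~\eqref{eq:nu2} apply eventually. Summing \eqref{eq:nu1} over the at most $s-1$ zeros of $Q_b$ gives
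\[
 \log|Q_b(a)|\le(s-1)\gamma+\int\log|Q_b|\dd\nu.
\]
Using Lemma~\ref{lem:limit}, and then summing \eqref{eq:nu2} over $\zeta_1,\dots,\zeta_r$, we obtain
\[
 \log|G(a)|\le(s-1)\gamma+o(s)+\int\log|G^*|\dd\nu\le(s-1)\gamma+o(s)+\log|G(a)|-r\log R.
\]
Since $s\ge2$, this means that $r\log R\le(\gamma+o(1))(s-1)$. As $\gamma>\frac12\log3$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BSS} J.~Batson, D.~A.~Spielman, and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012), 1704--1721.
\bibitem{BRS} B.~D.~Bojanov, Q.~I.~Rahman, and J.~Szynal, \emph{On a conjecture of Sendov about the critical points of a polynomial}, Math. Z. \textbf{190} (1985), 281--285.
\bibitem{BM} J.~A.~Borrego-Morell, \emph{A positive answer to Miller's quadratic refinement of Sendov's conjecture}, arXiv:2612.11434 (2026).
\bibitem{BF} L.~Bouthat and S.~Fallat, \emph{A proof of Borcea's quadratic variance conjecture}, arXiv:2610.12499 (2026).
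\bibitem{GW} D.~J.~Gross and E.~Witten, \emph{Possible third-order phase transition in the large-$N$ lattice gauge theory}, Phys. Rev. D \textbf{21} (1980), 446--453.
\bibitem{Indritz} J.~Indritz, \emph{An inequality for Hermite polynomials}, Proc. Amer. Math. Soc. \textbf{12} (1961), 981--983.
\bibitem{ILRT} M.~Ismoilov, Z.~Li, K.~Rakhimov, and C.~Tan, \emph{Higher-derivative conjectures of Sendov}, arXiv:2611.23039 (2026).
\bibitem{Malamud} S.~M.~Malamud, \emph{Inverse spectral problem for normal matrices and the Gauss--Lucas theorem}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4043--4064.
\bibitem{Mazur} L.~Mazur, \emph{A computer-assisted proof of Sendov's conjecture}, preprint, August 2026.
\bibitem{Pereira} R.~Pereira, \emph{Differentiators and the geometry of polynomials}, J. Math. Anal. Appl. \textbf{285} (2003), 336--348.
\bibitem{RS} Q.~I.~Rahman and G.~Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.
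\bibitem{Rav} M.~Ravichandran, \emph{Principal submatrices, restricted invertibility and a quantitative Gauss--Lucas theorem}, arXiv:1609.04187 (2016).
\bibitem{Sendov} Bl.~Sendov, \emph{Generalization of a conjecture in the geometry of polynomials}, Serdica Math. J. \textbf{28} (2002), 283--304.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{Tao22} T.~Tao, \emph{Sendov's conjecture for sufficiently-high-degree polynomials}, Acta Math. \textbf{229} (2022), 347--392.
\bibitem{Tao26} T.~Tao, \emph{A digestion of the proof of Sendov's conjecture}, What's New (blog), 12 August 2026.
\bibitem{ZhangTZ} T.~Zhang, \emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang inequality}, arXiv:2609.19126 (2026).
\bibitem{ZhangB} T.~Zhang, \emph{Borcea's 2-variance conjecture}, arXiv:2610.02035 (2026).
\bibitem{ZhangS} T.~Zhang, \emph{A proof of Schmeisser's conjecture}, arXiv:2611.19084 (2026).
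\end{thebibliography}
\end{document}
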